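# A short proof of the functional limit theorem for decoupled renewal processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer, Iksanov and Kabluchko proved that the counting process of a decoupled random walk, suitably normalized, converges to a stationary Gaussian process. We give a short proof from textbook results. It needs no moment convergence theorem for renewal processes or random walks, no mixed-moment case analysis, and no tightness criterion for Skorokhod space. It also does not use the Lipschitz assumption of the original theorem.

## 1. The theorem

Let $S_n=\xi_1+\dots+\xi_n$, where the $\xi_k$ are independent copies of a random variable $\xi\ge0$ with mean $\mu$. Let $\hat S_1,\hat S_2,\dots$ be independent, with $\hat S_n$ distributed as $S_n$. For $x\in\mathbb R$ put
$$
N(x)=\sum_{n\ge1}\mathbf 1\{S_n\le x\},\qquad \hat N(x)=\sum_{n\ge1}\mathbf 1\{\hat S_n\le x\},\qquad V(x)=\mathbb EN(x)=\mathbb E\hat N(x).
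$$
We assume one of the following, where $\ell$ is slowly varying at infinity.

* **(A1)** $\sigma^2=\operatorname{Var}\xi\in(0,\infty)$. Put $\alpha=2$ and $\ell\equiv\sigma^2$.
* **(A2)** $\operatorname{Var}\xi=\infty$ and $\mathbb E\,\xi^2\mathbf 1\{\xi\le x\}\sim\ell(x)$. Put $\alpha=2$.
* **(A3)** $\mathbb P\{\xi>x\}\sim x^{-\alpha}\ell(x)$ for some $\alpha\in(1,2)$.

In each case $0<\mu<\infty$. Let $W$ be standard normal if $\alpha=2$. If $\alpha<2$, let $W$ be stable with
$$
\mathbb Ee^{izW}=\exp\bigl\{-|z|^\alpha\Gamma(1-\alpha)\bigl(\cos\tfrac{\pi\alpha}2+i\sin\tfrac{\pi\alpha}2\operatorname{sign}z\bigr)\bigr\}.
$$
This is the variable $\mathcal S_\alpha(1)$ of [1]. It is integrable and $\mathbb EW=0$.

The normalization is that of [1]. Let $c$ be a positive function with
$$
x\,\ell(c(x))\,c(x)^{-\alpha}\to1\qquad(x\to\infty).
$$
It is regularly varying of index $1/\alpha$. As in [1], we take a smooth version of $c$ [3, Theorem 1.8.2], so that $x/c(x)$ has, for large arguments, an increasing differentiable inverse $h$ with
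$$
h(t)=t\,c(h(t)),\qquad \frac{t\,h'(t)}{h(t)}\to\frac{\alpha}{\alpha-1}. \tag{1}
$$
Under (A1), $c(x)=\sigma\sqrt x$ and $h(t)=\sigma^2t^2$. Extend $h$ in any way to a continuous nondecreasing function on $\mathbb R$. Put
$$
a=\frac{\mu^{1/\alpha}\alpha}{\alpha-1},\qquad b(x)=\mu^{-1-1/\alpha}c(x),\qquad B=B_t=b(h(t)),
$$
and
$$
Z_t(u)=\frac{\hat N(h(t+u))-V(h(t+u))}{\sqrt B},\qquad u\in\mathbb R .
$$

**Theorem.** *Assume (A1), (A2) or (A3). As $t\to\infty$, the processes $Z_t$ converge, in finite-dimensional distributions and weakly in the $J_1$-topology on $D(\mathbb R)$, to a continuous centered stationary Gaussian process $X$ with*
$$
\operatorname{Cov}(X(u),X(v))=\int_{\mathbb R}\mathbb P\{W>a(u\vee v)+y\}\,\mathbb P\{W\le a(u\wedge v)+y\}\,dy. \tag{2}
$$
*If $\alpha=2$ and $\Phi$ is the standard normal distribution function, this equals*
$$
\pi^{-1/2}e^{-a^2(u-v)^2/4}-a|u-v|\bigl(1-\Phi(a|u-v|/\sqrt2)\bigr). \tag{3}
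$$

## 2. Previous work and what is new

Fenzl and Lambert [7, Proposition 1.4] proved the theorem for exponential $\xi$, where $\hat N$ counts the points of the infinite Ginibre process in a disk.

The general result is the main theorem of Alsmeyer, Iksanov and Kabluchko [1, Theorem 2.1]. They obtain $J_1$-convergence under the additional assumption that $V$ is Lipschitz. That assumption forces the law of $\xi$ to have a bounded density on $(0,\infty)$. Their proof has two substantial parts.

* The covariance limit is found by dominated convergence, with majorants from the $L^p$ bounds, $p>1$, of Iksanov, Marynych and Meiners [8]. For infinite variance, those bounds rest in turn on a moment theorem for sums attracted to a stable law.
* Tightness is proved by expanding a mixed fourth moment of adjacent increments into a fourfold sum, treating the index patterns separately, and applying a criterion for Skorokhod space.

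Dong, Feshchenko and Iksanov [5] streamline this proof in treating an infinite-mean analogue, and they state that the Lipschitz assumption can be dropped. Their tightness argument, written for the infinite-mean case, keeps the fourfold sum. It uses a bound on the increments of $V\circ h$ that is Lipschitz down to arbitrarily small scales. Such a bound cannot hold across a jump, so that argument as written does not cover, for example, lattice $\xi$.

The contribution of this note is the proof, which makes three simplifications.

1. **The heavy tail is never estimated.** The upper tail of $N(x)$ is light and yields to Chernoff's bound, as in [8]. The inequality $V(x)\ge x/\mu-1$ and Scheffé's trick then handle the lower tail in one line. The alternative first-moment proof in [8] also uses Wald's identity, but it needs both the moment theorem for sums and the asymptotics of the mean overshoot.
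2. **The covariance is computed exactly.** For $y\le z$ it equals $\mathbb E(N(y)-N'(z))^+$, where $N'$ is an independent copy of $N$, so first moments suffice. An expression of this kind is used in [1, Lemma 5.1] to evaluate the limiting integral. We use it before taking the limit.
3. **Tightness is proved for continuous paths.** After averaging over a unit window, Kolmogorov's criterion applies directly, whatever the law of $\xi$. Monotonicity then removes the averaging. Controlling small scales by monotonicity is a classical device; see [2, §22] and [4].

The Lindeberg step is the same as in [1] and [5].

## 3. Standard facts

All limits may be taken along an arbitrary sequence tending to infinity, and uniform integrability refers to such a sequence. Besides Wald's identity and Lindeberg's theorem, we use the following.

**(F1) The renewal central limit theorem** [6, §XI.5]. As $x\to\infty$,
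$$
W_x:=\frac{N(x)-x/\mu}{b(x)}\xrightarrow{d}W .
$$
This restates the classical limit $(\mu n-S_n)/c(n)\xrightarrow{d}W$. Indeed, for $n=\lceil x/\mu+y\,b(x)\rceil$ we have $\{W_x\ge y\}=\{S_n\le x\}$ and $(\mu n-x)/c(n)\to y$.

**(F2) Karamata's theorem** [3, §1.5.6]. Let $f$ be locally bounded and regularly varying of index $\rho$. Then $\int_0^xf=O(xf(x))$ if $\rho>-1$, and $\int_x^\infty f=O(xf(x))$ if $\rho<-1$.

**(F3) Uniform integrability** [2, Theorems 5.3 and 5.4]. Let $Y_n\xrightarrow{d}Y$, with all variables integrable. If $\limsup\mathbb E|Y_n|\le\mathbb E|Y|$, then $(Y_n)$ is uniformly integrable. If $(Y_n)$ is uniformly integrable, then $\mathbb EY_n\to\mathbb EY$.

**(F4) Kolmogorov's criterion** [2, Theorems 8.1, 8.2 and 12.3]. Let $G_t$ be continuous processes with $\mathbb E(G_t(v)-G_t(u))^4\le K(v-u)^2$ for a fixed $K$. Write $\omega_A(G_t,\delta)$ for the modulus of continuity on $[-A,A]$. Then $\omega_A(G_t,\delta_t)\to0$ in probability whenever $\delta_t\to0$. If the finite-dimensional distributions also converge, then $G_t$ converges weakly in each $C[-A,A]$.

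We also need two elementary observations. First, $V$ is finite, and restarting the walk at its first visit to $(y,y+1]$ gives
$$
V(y+1)-V(y)\le C:=1+V(1)\qquad(y\in\mathbb R). \tag{4}
$$
Second, (1) gives $(\log h)'\to0$. Hence, locally uniformly in $u$, we have $h(t+u)\sim h(t)$ and $h'(t+u)\sim\frac{\alpha}{\alpha-1}h(t)/t=\mu aB$. By regular variation and the mean value theorem,
$$
\frac{b(h(t+u))}{B}\to1,\qquad s_t(u):=\frac{h(t+u)-h(t)}{\mu aB}\to u, \tag{5}
$$
locally uniformly in $u$. Note that $B\to\infty$.

## 4. Proof of the theorem

### Step 1. The variables $W_x$ are uniformly integrable

Let $m(r)=\mathbb E\,\xi^2\mathbf 1\{\xi\le r\}$. Then $m(r)=O(r^{2-\alpha}\ell(r))$. This is immediate under (A1) and (A2). Under (A3) it follows from $m(r)\le2\int_0^rs\,\mathbb P\{\xi>s\}\,ds$ and (F2).

Write $c=c(x)$. By Fubini's theorem and (F2),
$$
\mathbb E\min\Bigl(\frac\xi c,\frac{\xi^2}{c^2}\Bigr)=\frac1c\int_c^\infty\frac{m(r)}{r^2}\,dr=O(c^{-\alpha}\ell(c))=O(1/x).
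$$
Since $e^{-z}\le1-z+\min(z,z^2)$ for $z\ge0$, there is a constant $K$ such that, for large $x$,
$$
\mathbb Ee^{-\xi/c}\le\exp(-\mu/c+K/x).
$$
For $y\ge0$ and $r=x/\mu+yc$, Markov's inequality now gives
$$
\mathbb P\{N(x)\ge r\}=\mathbb P\{S_{\lceil r\rceil}\le x\}\le e^{x/c}\bigl(\mathbb Ee^{-\xi/c}\bigr)^{r}\le\exp\bigl(K/\mu-y(\mu-Kc/x)\bigr).
$$
As $c/x\to0$, the positive parts $W_x^+$ have a uniform exponential tail for large $x$. So $\mathbb EW_x^+\to\mathbb EW^+$ by (F1) and (F3).

Wald's identity gives $\mu(V(x)+1)=\mathbb ES_{N(x)+1}\ge x$, that is, $\mathbb EW_x\ge-1/b(x)$. Since $\mathbb EW=0$,
$$
\mathbb E|W_x|=2\,\mathbb EW_x^+-\mathbb EW_x\le2\,\mathbb EW_x^++\frac1{b(x)}\longrightarrow2\,\mathbb EW^+=\mathbb E|W| .
$$
By (F3), the $W_x$ are uniformly integrable.

### Step 2. Finite-dimensional distributions

Primes on random variables denote independent copies. For $y\le z$, independence of the $\hat S_n$ gives
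$$
\begin{aligned}
\operatorname{Cov}(\hat N(y),\hat N(z))&=\sum_{n\ge1}\mathbb P\{S_n\le y\}\,\mathbb P\{S_n>z\}\\
&=\sum_{n\ge1}\mathbb P\{N'(z)<n\le N(y)\}=\mathbb E\bigl(N(y)-N'(z)\bigr)^+ .
\end{aligned}
$$
Take $y=h(t+u)$ and $z=h(t+v)$ with $u\le v$. By (F1), (5) and Step 1,
$$
\operatorname{Cov}(Z_t(u),Z_t(v))=\mathbb E\Bigl(\frac{b(y)}BW_y-\frac{b(z)}BW'_z-\frac{z-y}{\mu B}\Bigr)^+\longrightarrow\mathbb E\bigl(W-W'-a(v-u)\bigr)^+. \tag{6}
$$
The limit is the expected length of the possibly empty interval $[W'-au,\,W-av)$. By Fubini's theorem it equals (2). If $\alpha=2$, then $W-W'$ is centered normal with variance $2$. With $d=a(v-u)$ the limit is then
$$
\int_d^\infty(w-d)\,\frac{e^{-w^2/4}}{2\sqrt\pi}\,dw=\pi^{-1/2}e^{-d^2/4}-d\bigl(1-\Phi(d/\sqrt2)\bigr),
$$
which is (3).

The kernel (2) is a limit of covariances and depends only on $|u-v|$. It therefore defines a centered stationary Gaussian process $X$.

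A linear combination $\sum_j\lambda_jZ_t(u_j)$ is an $L^2$-convergent sum over $n$ of independent centered variables, each bounded by $B^{-1/2}\sum_j|\lambda_j|\to0$. By (6), its variance converges to that of $\sum_j\lambda_jX(u_j)$. Discard a tail of the series with variance $o(1)$ and apply Lindeberg's theorem, or Chebyshev's inequality if the limiting variance is zero. By the Cramér–Wold device, the finite-dimensional distributions of $Z_t$ converge to those of $X$.

### Step 3. Functional convergence

Put $M=\hat N-V$ and $\bar M(y)=\int_y^{y+1}M(r)\,dr$. The process $\bar M$ is continuous. For $d>0$,
$$
\bar M(y+d)-\bar M(y)=\sum_{n\ge1}(\eta_n-\mathbb E\eta_n),\qquad \eta_n=\int_y^{y+d}\mathbf 1\{r<\hat S_n\le r+1\}\,dr .
$$
The $\eta_n$ are independent, $0\le\eta_n\le\min(1,d)$, and $\sum_n\mathbb E\eta_n\le Cd$ by (4). So the centered variables $\zeta_n=\eta_n-\mathbb E\eta_n$ satisfy $\zeta_n^2\le d$ and $\sum_n\mathbb E\zeta_n^2\le Cd$. The usual fourth-moment bound, extended to series by Fatou's lemma, gives
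$$
\mathbb E\bigl(\bar M(y+d)-\bar M(y)\bigr)^4\le\sum_n\mathbb E\zeta_n^4+3\Bigl(\sum_n\mathbb E\zeta_n^2\Bigr)^2\le(C+3C^2)\,d^2 .
$$
Thus (F4) applies, with constant $(C+3C^2)\mu^2a^2$, to
$$
G_t(u)=B^{-1/2}\,\bar M\bigl(h(t)+\mu aBu\bigr).
$$

It remains to compare $Z_t$ with $G_t$. Since $\hat N$ is nondecreasing, (4) shows that $M$ decreases by at most $C$ over any interval of length at most $1$. Hence
$$
\bar M(y-1)-C\le M(y)\le\bar M(y)+C .
$$
At $y=h(t+u)$ this reads
$$
G_t\Bigl(s_t(u)-\frac1{\mu aB}\Bigr)-\frac C{\sqrt B}\ \le\ Z_t(u)\ \le\ G_t(s_t(u))+\frac C{\sqrt B}.
$$
Fix $A>0$. By (5), $\delta_t:=\sup_{|u|\le A}|s_t(u)-u|+1/(\mu aB)\to0$. So for large $t$,
$$
\sup_{|u|\le A}|Z_t(u)-G_t(u)|\le\omega_{A+1}(G_t,\delta_t)+\frac C{\sqrt B}\xrightarrow{\ \mathbb P\ }0. \tag{7}
$$

By (7) and Step 2, the finite-dimensional distributions of $G_t$ converge to those of $X$. By (F4), $X$ has a continuous version and $G_t\Rightarrow X$ in $C[-A,A]$. The $J_1$-distance is at most the uniform distance, so (7) gives $Z_t\Rightarrow X$ in $D[-A,A]$. As $A$ is arbitrary, $Z_t\Rightarrow X$ in $D(\mathbb R)$. $\qquad\blacksquare$

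## References

1. G. Alsmeyer, A. Iksanov and Z. Kabluchko, *On decoupled standard random walks*, arXiv:2402.05488 (2024).
2. P. Billingsley, *Convergence of Probability Measures*, 1st ed., Wiley, 1968.
3. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1989.
4. Yu. Davydov, *Weak convergence of discontinuous processes to continuous ones*, in: Probability Theory and Mathematical Statistics (St. Petersburg, 1993), Gordon and Breach, 1996, 15–18.
5. C. Dong, I. Feshchenko and A. Iksanov, *Limit theorems for decoupled renewal processes*, arXiv:2510.22847 (2025).
6. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
7. M. Fenzl and G. Lambert, *Precise deviations for disk counting statistics of invariant determinantal processes*, Int. Math. Res. Not. 2022, no. 10, 7420–7494.
8. A. Iksanov, A. Marynych and M. Meiners, *Moment convergence of first-passage times in renewal theory*, Statist. Probab. Lett. 119 (2016), 134–143.
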